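\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\D}{{\mathbb D}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{M(D^p_\mu)}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}
\newtheorem{cor}{\sc Corollary}

\begin{document}
\title[Weak compactness on the Bloch space]
{Weakly compact composition operators from the Bloch space:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras, D\'{\i}az-Madrigal, and Vukoti\'c proved that compactness and
weak compactness are the same property for composition operators from the
Bloch space into the M\"obius invariant spaces $\M$, and characterized this
property by the hyperbolic derivative of the symbol. We give a short proof
of their theorem for all the exponents and measures that it covers. The
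proof uses four explicit lacunary series, Montel's theorem, and the fact
that closed convex sets are weakly closed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Compactness of composition operators on the Bloch space}
Let $\f$ be an analytic map of the unit disk $\D$ into itself. The
\emph{composition operator} with \emph{symbol} $\f$ is given by
$C_\f f=f\circ\f$. When its domain is the Bloch space $\cb$, the behavior of
$C_\f$ is governed by the hyperbolic derivative $|\f'|/(1-|\f|^2)$. Madigan
and Matheson \cite{MM} described in these terms the compact composition
operators on $\cb$. Smith and Zhao \cite{SZ} did so for operators from $\cb$
into the spaces $Q_\alpha$ (see also \cite{X}), and Lindstr\"om, Makhmutov,
and Taskinen \cite{LMT} estimated the essential norm of such operators.

\subsection{Weak compactness and its earlier treatments}
On several M\"obius invariant spaces, a weakly compact composition operator
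is automatically compact; see \cite{MM}, \cite{LST} for the Bloch spaces and
\cite{LNST} for $BMOA$. Contreras, D\'{\i}az-Madrigal, and Vukoti\'c
\cite[Theorem~1]{CDV} proved this for operators from $\cb$ into an arbitrary
space $\M$, and showed that both properties are equivalent to an integral
condition on the symbol.

The difficulty lies in deriving the integral condition from weak
compactness. In \cite{CDV}, the isomorphism of $\cb$ with $l^\infty$ is
combined with a Banach--Saks theorem for operators on $C(K)$ spaces. A
recursive choice of monomials then gives an unweighted version of the
condition. This version is extended to each Bloch function by means of
dilations, and a result of Ramey and Ullrich \cite{RU} finishes the proof.

Other tools from Banach space theory can do part of this work. Perfekt
\cite{P} characterized weak compactness by a norm inequality on a class of
spaces that includes $\cb$, using copies of $c_0$ and the
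Bessaga--Pe\l czy\'nski selection principle. There is also a folklore duality
argument, which passes from weak compactness to compactness because the
predual of $\cb$ is isomorphic to $l^1$ and so has the Schur property. Both
rely on the isomorphic theory of Banach spaces, and both leave the integral
condition still to be derived.

\subsection{Aims of this paper}
Our aim is a proof that needs none of this machinery. It rests on one
observation: \emph{if finitely many Bloch functions jointly have derivatives
of maximal growth near the unit circle, they still do after functions with
bounded derivative are subtracted from them.} Weak compactness lets us
subtract such functions so that the images under $C_\f$ of the differences
have small norm. Testing on the differences gives the integral condition at
once. No unweighted condition has to be proved first, and no criterion for
boundedness is needed.

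Both ingredients have predecessors. The test functions come from the
construction of Ramey and Ullrich, and the approximation is the one in Step~2
of the proof in \cite{CDV}, with Mazur's theorem in place of the Banach--Saks
theorem. To our recollection, modified Ramey--Ullrich series are also behind
the lower estimates in \cite{LMT}. What we contribute is the way the two
ingredients are combined, together with a version of the first that takes
only a few lines to prove.

\subsection{Main results}
Theorem~\ref{thm-main} in Section~\ref{sec-cpt} is \cite[Theorem~1]{CDV},
with the same hypotheses and conclusions. Its proof uses
Lemmas~\ref{lem-test} and~\ref{lem-approx}, both proved here, and no result
from the papers mentioned above. The argument also shows that compactness
amounts to the norm convergence of four explicit series in powers of $\f$
(Corollary~\ref{cor-series}).

\section{The conformally invariant spaces}

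\subsection{Notation}
We write $\Aut(\D)$ for the group of conformal maps of $\D$ onto itself and
$dA$ for normalized area measure. The \emph{hyperbolic derivative} of an
analytic map $\psi\colon\D\to\D$ is
$$
 \psi^\#=\frac{|\psi'|}{1-|\psi|^2}\,,
$$
and $\{|\psi|>r\}$ stands for the set of all $z\in\D$ with $|\psi(z)|>r$.

\subsection{The basic spaces}
The \emph{Bloch space} $\cb$ consists of the analytic functions on $\D$ with
$$
 \|f\|_\cb=|f(0)|+\sup_{w\in\D}\,(1-|w|^2)|f'(w)|<\infty\,.
$$
Integration along radii shows that a bounded subset of $\cb$ is uniformly
bounded on each compact subset of $\D$.

Let $1\le p<\infty$ and let $\mu$ be a positive Borel measure on $\D$. The
spaces $D^p_\mu$ and $\M$ consist of the analytic functions for which,
respectively,
\begin{align*}
 \|f\|_{D^p_\mu}^p&=|f(0)|^p+\int_\D|f'|^p\,d\mu\,,\\
 \|f\|_{\M}^p&=|f(0)|^p+\sup_{\s\in\Aut(\D)}\int_\D|(f\circ\s)'|^p\,d\mu
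\end{align*}
is finite. We keep the standing assumption of \cite{CDV} that the point
evaluations are bounded on $D^p_\mu$, uniformly on compact subsets of $\D$.
Since $\|f\|_{D^p_\mu}\le\|f\|_{\M}$, each point evaluation is continuous on
$\M$. Nothing else about $\mu$ will be used.

\subsection{Classical examples}
Up to equivalent norms, the choice $p=2$, $d\mu=(1-|z|^2)^\alpha\,dA$ with
$\alpha>0$ gives $\M=Q_\alpha$. This space is $BMOA$ for $\alpha=1$ and $\cb$
for $\alpha>1$. The choice $d\mu=(1-|z|^2)^{p-2}\,dA$ with $p>1$ gives the
analytic Besov space $B^p$.

\section{Bloch functions of maximal growth}

Ramey and Ullrich \cite[Proposition~5.4]{RU} constructed two Bloch functions
$f,g$ such that $(1-|w|^2)(|f'(w)|+|g'(w)|)$ is bounded away from zero in
$\D$; see \cite{AD} for general weights. We need such a bound only near the
unit circle, and the number of functions is immaterial. With four functions,
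their idea of making one term of a lacunary series dominate the rest requires
only the summation of geometric series. Put
$$
 F_j(w)=\sum_{k\ge0,\ k\equiv j\ (\mathrm{mod}\ 4)}w^{2^k}\,,
 \qquad j=0,1,2,3\,.
$$

\begin{lem}\label{lem-test}
The functions $F_j$ belong to $\cb$, and
$$
 \liminf_{|w|\to1}\ \max_{0\le j\le3}\,(1-|w|^2)|F_j'(w)|\ge\frac15\,.
$$
\end{lem}

\begin{proof}
Write $|w|=e^{-s}$ with $s>0$. In the series for $s\,wF_j'(w)$, the term of
index $k$ has modulus $u(2^ks)$, where
$$
 u(x)=xe^{-x}\le\min\{x,1/x\}\,.
$$
The terms with $2^ks\le1$ contribute at most $2$ in modulus, and so do those
with $2^ks>1$. Hence $(1-|w|^2)|wF_j'(w)|\le2s|wF_j'(w)|\le8$, and
$F_j\in\cb$.

For $s\le1$, choose $k\ge0$ with $x=2^ks\in[1,2)$, and take $j\equiv k$
(mod $4$). The term of index $k$ has modulus $u(x)\ge u(2)$. The other terms
in the same series have moduli $u(16^{\pm n}x)$ with $n\ge1$. Therefore
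$$
 s|F_j'(w)|\ge s|wF_j'(w)|
 \ge u(2)-\sum_{n=1}^\infty\frac{x+1/x}{16^n}
 \ge\frac{2}{e^2}-\frac16>\frac1{10}\,.
$$
Since $(1-|w|^2)/s\to2$ as $|w|\to1$, the lemma follows.
\end{proof}

\section{Compact and weakly compact composition operators}
\label{sec-cpt}

A bounded operator is \emph{compact} if the image of the unit ball has
compact closure in the norm topology, and \emph{weakly compact} if it has
compact closure in the weak topology. We use weak compactness only once,
through Mazur's theorem: \emph{the weak closure and the norm closure of a
convex subset of a normed space coincide}. This is a direct consequence of
the Hahn--Banach theorem; see \cite[Theorem~3.12]{Ru}.

\begin{lem}\label{lem-approx}
Let $C_\f\colon\cb\to\M$ be weakly compact. For every $f\in\cb$ and $\e>0$
there is an analytic function $g$ with bounded derivative in $\D$ such that
$\|C_\f(f-g)\|_{\M}<\e$.
\end{lem}

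\begin{proof}
The dilations $f_n(w)=f\bigl(\frac{n}{n+1}w\bigr)$ have bounded derivatives,
converge to $f$ pointwise, and satisfy $\|f_n\|_\cb\le\|f\|_\cb$. By weak
compactness, the sequence $(C_\f f_n)_n$ has a weak cluster point. Since
point evaluations are continuous, this cluster point is $C_\f f$. By Mazur's
theorem, some convex combination $g$ of the $f_n$ has the required property.
\end{proof}

\begin{thm}[Contreras, D\'{\i}az-Madrigal, and Vukoti\'c]\label{thm-main}
Let $1\le p<\infty$ and let $C_\f\colon\cb\to\M$ be bounded. For $0<r<1$ put
$$
 \tau(r)=\sup_{\s\in\Aut(\D)}\int_{\{|\f\circ\s|>r\}}
 |(\f\circ\s)^\#|^p\,d\mu\,.
$$
The following conditions are equivalent:
\begin{itemize}
 \item[(a)] $C_\f\colon\cb\to\M$ is compact.
 \item[(b)] $C_\f\colon\cb\to\M$ is weakly compact.
 \item[(c)] $\lim_{r\to1}\tau(r)=0$.
\end{itemize}
\end{thm}

\begin{proof}
We show that
(c)\,$\Rightarrow$\,(a)\,$\Rightarrow$\,(b)\,$\Rightarrow$\,(c). The first
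implication is the usual splitting argument, as in \cite{CDV}.

\medskip
\fbox{(c)\,$\Rightarrow$\,(a).}
The symbol $\f$ lies in $\M$, being the image of the identity function. Let
$h\in\cb$ and $\psi=\f\circ\s$. By the chain rule, $|(h\circ\psi)'|$ is at
most $|\psi'|\max_{|w|\le r}|h'(w)|$ where $|\psi|\le r$, and at most
$\|h\|_\cb\,\psi^\#$ everywhere. Hence
\begin{equation}\label{eq-split}
 \|C_\f h\|_{\M}^p\le|h(\f(0))|^p
 +\|\f\|_{\M}^p\max_{|w|\le r}|h'(w)|^p+\|h\|_\cb^p\,\tau(r)\,.
\end{equation}
By Montel's theorem, a bounded sequence in $\cb$ has a subsequence $(f_n)_n$
that converges uniformly on compact sets to a function $f$, and clearly
$f\in\cb$. Apply \eqref{eq-split} to $h=f_n-f$, and let first $n\to\infty$
and then $r\to1$. This gives $C_\f f_n\to C_\f f$ in $\M$.

\medskip
\fbox{(a)\,$\Rightarrow$\,(b).}
Norm compact sets are weakly compact.

\medskip
\fbox{(b)\,$\Rightarrow$\,(c).}
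Let $\e>0$. By Lemma~\ref{lem-approx}, there are functions $g_0,\dots,g_3$
with bounded derivatives such that the differences $h_j=F_j-g_j$ satisfy
$\|C_\f h_j\|_{\M}<\e$. Since $(1-|w|^2)|g_j'(w)|\to0$ as $|w|\to1$,
Lemma~\ref{lem-test} provides $r_0\in(0,1)$ with
$$
 \frac1{1-|w|^2}\le6\max_{0\le j\le3}|h_j'(w)|\,,\qquad r_0<|w|<1\,.
$$
Let $\s\in\Aut(\D)$. Substituting $w=(\f\circ\s)(z)$ and multiplying by
$|(\f\circ\s)'(z)|$, we obtain
$$
 (\f\circ\s)^\#\le6\max_{0\le j\le3}|(h_j\circ\f\circ\s)'|
 \qquad\text{on }\{|\f\circ\s|>r_0\}\,.
$$
Now integrate the $p$-th powers and take the supremum over $\s$. For
$r_0\le r<1$ the result is
\begin{equation}\label{eq-tail}
 \tau(r)\le6^p\sum_{j=0}^3\|C_\f h_j\|_{\M}^p\le4\,(6\e)^p\,.
\end{equation}
As $\e$ was arbitrary, (c) holds.
\end{proof}

In the last implication only the four functions $F_j$ had to be approximated.
This leads to one more criterion.

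\begin{cor}\label{cor-series}
A bounded operator $C_\f\colon\cb\to\M$ is compact if and only if the four
series
$$
 \sum_{k\ge0,\ k\equiv j\ (\mathrm{mod}\ 4)}\f^{2^k}\,,\qquad j=0,1,2,3\,,
$$
converge in the norm of $\M$.
\end{cor}

\begin{proof}
If the series converge in norm, their sums are the functions $F_j\circ\f$.
We may then take each $g_j$ in the proof of \eqref{eq-tail} to be a partial
sum of $F_j$, and (c) follows. Conversely, assume (c). The tails of $F_j$
tend to zero uniformly on compact sets. Their Bloch norms are at most
$\|F_j\|_\cb$, because the coefficients of $F_j$ are nonnegative. By
\eqref{eq-split}, their images under $C_\f$ tend to zero in norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
E. Abakumov and E. Doubtsov, Moduli of holomorphic functions and
logarithmically convex radial weights, \textit{Bull. Lond. Math. Soc.}
\textbf{47} (2015), 519--532; arXiv:1301.6216.

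\bibitem{CDV}
M.D. Contreras, S. D\'{\i}az-Madrigal, and D. Vukoti\'c, Compact and weakly
compact composition operators from the Bloch space into M\"obius invariant
spaces, \textit{J. Math. Anal. Appl.} \textbf{415} (2014), 713--735;
arXiv:1307.5784.

\bibitem{LNST}
J. Laitila, P.J. Nieminen, E. Saksman, and H.-O. Tylli, Compact and weakly
compact composition operators on BMOA, \textit{Complex Anal. Oper. Theory}
\textbf{7} (2013), 163--181; arXiv:0912.3487.

\bibitem{LMT}
M. Lindstr\"om, S. Makhmutov, and J. Taskinen, The essential norm of a
Bloch-to-$Q_p$ composition operator, \textit{Canad. Math. Bull.} \textbf{47}
(2004), 49--59.

\bibitem{LST}
P. Liu, E. Saksman, and H.-O. Tylli, Small composition operators on analytic
vector-valued function spaces, \textit{Pacific J. Math.} \textbf{184} (1998),
295--309.

\bibitem{MM}
K. Madigan and A. Matheson, Compact composition operators on the Bloch space,
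\textit{Trans. Amer. Math. Soc.} \textbf{347} (1995), 2679--2687.

\bibitem{P}
K.-M. Perfekt, Weak compactness of operators acting on o--O type spaces,
\textit{Bull. Lond. Math. Soc.} \textbf{47} (2015), 677--685;
arXiv:1405.0502.

\bibitem{RU}
W. Ramey and D. Ullrich, Bounded mean oscillation of Bloch pull-backs,
\textit{Math. Ann.} \textbf{291} (1991), 591--606.

\bibitem{Ru}
W. Rudin, \textit{Functional Analysis}, second edition, McGraw-Hill,
New York, 1991.

\bibitem{SZ}
W. Smith and R. Zhao, Composition operators mapping into the $Q_p$ spaces,
\textit{Analysis} \textbf{17} (1997), 239--263.

\bibitem{X}
J. Xiao, \textit{Holomorphic $Q$ Classes}, Lecture Notes in Mathematics
\textbf{1767}, Springer, Berlin, 2001.

\end{thebibliography}
\end{document}
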